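\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\m{{\bf m}}
\def\P{\mathbb P}\def\E{\mathbb E}\def\Q{\mathbb Q}\def\R{\mathbb R}
\def\Cov{\operatorname{Cov}}\def\Var{\operatorname{Var}}
\def\eps{\varepsilon}\def\cH{\mathcal H}\def\cE{\mathcal E}\def\cI{\mathcal I}

\begin{document}

\begin{center}
{\large\bfseries Yaglom Limits and Domains of Attraction for\\
Branching Processes in Non-Markovian\\ Gaussian Environments}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\narrower{\narrower
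\noindent\textit{Abstract:} We study subcritical continuous-state branching
processes whose growth rate is perturbed by a stationary Gaussian noise. The
noise need not be Markovian and the branching mechanism need not be stable.
When the covariance of the noise is eventually monotone, we prove that a Yaglom
limit exists if and only if the covariance is integrable. For a larger class of
short-memory noises, and in all three subcritical regimes, we determine every
limit of the law conditioned on survival. The limits form a one-parameter
family, and the domain of attraction of each member is characterized by the
logarithmic tail of the initial law. The main tool is a non-local maximum
principle for the Helffer--Sj\"ostrand equation.\bigskip

\noindent\textit{2020 Mathematics Subject Classification:}\newline
Primary 60J80; Secondary 60K37, 60G15.
\par}\par}

\section{Introduction and main results}

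\subsection{Background}

Let $Z=(Z_t)_{t\ge0}$ be a non-negative process that is absorbed at $0$ and dies
out almost surely. Given an initial law $\mu$ on $(0,\infty)$, we call
\[
 \mu_t:=\P_\mu(Z_t\in\cdot\mid Z_t>0)
\]
the conditional law from $\mu$. A probability measure $\nu$ on $(0,\infty)$ is a
\emph{conditional limit} if $\mu_t\Longrightarrow\nu$ for some $\mu$, where
$\Longrightarrow$ stands for weak convergence. The set of all such $\mu$ is the
\emph{domain of attraction} of $\nu$. A conditional limit from a point mass is a
\emph{Yaglom limit}. For a Markov process with mild regularity, the conditional
limits are the quasi-stationary distributions (QSDs), and they can be studied
through an eigenvalue equation. Without the Markov property the definitions
still make sense, but that equation is lost.

For Galton--Watson processes, the Yaglom limit was found in \cite{Yag47},
domains of attraction were studied in \cite{RVJ68}, and all QSDs were described
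in \cite{Mai18}. Lambert \cite{Lam07} treated continuous-state branching
processes. In an i.i.d.\ random environment, Yaglom limits were obtained in
\cite{GKV03,ABKV12}, and Bansaye \cite{Ban09} asked whether they depend on the
initial state in the weakly subcritical regime. In continuous time, the decay of
the survival probability was determined in \cite{BH12,PP17} for stable branching
in a Brownian environment, and in \cite{CP21,CP23} for more general mechanisms in
L\'evy environments.

The work closest to ours concerns stable branching in a Brownian environment.
Li, Zheng and Zhou \cite{LZZ} computed the Yaglom limit and showed that it does
not depend on the initial state. Li \cite{Li26} then classified all QSDs and
characterized their domains of attraction. These proofs use explicit laws of
Brownian exponential functionals, Kummer's equation, and a coupling of two
diffusions.

In all these models the environment has no memory. The effect of temporal
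correlation on extinction is a long-standing question in population biology; see
\cite{RL96,KMS08}. Rigorous results are scarcer. Survival asymptotics are known
when the environment is a finite Markov chain \cite{GLL19}, and for
\emph{critical} processes in correlated Gaussian environments
\cite{ADGP17,CG19}. We know of no earlier theorem that gives the conditional
limits of a subcritical process in an environment of the kind considered below.

This paper determines the conditional limits and their domains of attraction for
a general branching mechanism in a correlated Gaussian environment. It also finds
how much memory is allowed. The picture obtained in \cite{LZZ,Li26} holds up to
the threshold of integrability of the covariance. Beyond the threshold there is
no conditional limit at all.

\subsection{Model and main results}

The branching mechanism is
\[
 \psi(\lambda)=c_0\lambda^2+\int_0^\infty(\e^{-\lambda x}-1+\lambda x)\,\Pi(\d x),
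 \qquad \lambda\ge0,
\]
where $c_0\ge0$ and $\int(x\wedge x^2)\Pi(\d x)<\infty$. We always assume that
$\psi\not\equiv0$ and that
\begin{equation}\tag{B}\label{B}
 \int^\infty\frac{\d\lambda}{\psi(\lambda)}<\infty,\qquad
 \int_1^\infty x^{1+\beta}\,\Pi(\d x)<\infty\quad\text{for some }\beta\in(0,1].
\end{equation}
The first requirement is Grey's condition. Every stable mechanism satisfies
\eqref{B}. We put $\phi(\lambda)=\psi(\lambda)/\lambda$.

The environment is
\[
 S_t=\m t+G_t,\qquad G_t=\sigma_0B_t+\int_0^t\xi_s\,\d s,\qquad \m<0,\quad\sigma_0\ge0.
\]
Here $B$ is a standard Brownian motion, and $\xi$ is an independent centred
stationary Gaussian process with continuous covariance $r(u)=\E[\xi_0\xi_u]$.
Write $\Sigma(t)=\Var G_t$. Given $S$, the process $\e^{-S_t}Z_t$ is the
time-inhomogeneous continuous-state branching process with mechanism
$\e^{S_s}\psi(\e^{-S_s}\,\cdot)$ at time $s$; see \cite{FL22}. The initial state
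is independent of $S$. All that we use about $Z$ is the formula
\begin{equation}\label{laplace}
 \E_z[\e^{-\lambda Z_t}\mid S]=\e^{-z\mathsf v(0)},\qquad
 \mathsf v'(s)=\e^{S_s}\psi(\e^{-S_s}\mathsf v(s)),\quad \mathsf v(t)=\lambda\e^{S_t}.
\end{equation}
For $r=0$ this is the process in a Brownian environment of \cite{PP17}. The
symbols $\P_z$ and $\P_\mu$ include the average over the environment.

Our short-memory assumption is that $r=r_a+r_b$ for bounded even functions with
\begin{equation}\tag{E}\label{E}
 \int_0^\infty u|r_a(u)|\,\d u<\infty,\qquad r_b(\infty)=0,\qquad
 \int_0^\infty u\,|\d r_b(u)|<\infty.
\end{equation}
It implies that $r$ is integrable. It holds for Ornstein--Uhlenbeck noise and for
damped oscillations. It also holds whenever $r$ is integrable and eventually
monotone, for example if $r(u)=(\e+|u|)^{-1}\log^{-2}(\e+|u|)$. Under \eqref{E}, set
\[
 \sigma^2:=\sigma_0^2+\int_\R r(u)\,\d u=\lim_{t\to\infty}\frac{\Sigma(t)}t .
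\]
When $\sigma^2>0$ we follow the notation of \cite{Li26} and put
\[
 \kappa_c=-\frac{\m}{\sigma^2},\qquad \kappa_*=\min(1,\kappa_c),\qquad
 \gamma(\kappa)=-\m\kappa-\frac12\sigma^2\kappa^2 .
\]
The cases $\kappa_c<1$, $\kappa_c=1$ and $\kappa_c>1$ are the weakly,
intermediately and strongly subcritical regimes. We also write
\[
 \kappa(v)=\max\{0,\min\{1,\kappa_c-v/\sigma^2\}\},\qquad v\in[0,\infty].
\]

The limit laws are described by their modified Laplace transforms
$H_\nu(\lambda)=\int(1-\e^{-\lambda x})\nu(\d x)$. For a continuous path $y$, let
$\Xi_u(\lambda;y)$ be the solution of
\begin{equation}\label{flow}
 \frac{\d}{\d u}\Xi_u=-\Xi_u\,\phi(\e^{y_u}\Xi_u),\qquad \Xi_0=\lambda .
\end{equation}
The values at $\lambda=\infty$ and at $u=\infty$ are defined as monotone limits.
For $0<\kappa\le1$ with $\m+\kappa\sigma^2<0$, define
\begin{equation}\label{Phi}
 \Phi_\kappa(\lambda)=
 \frac{\E[\Xi_\infty(\lambda;Y^\kappa)^\kappa]}{\E[\Xi_\infty(\infty;Y^\kappa)^\kappa]},
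 \qquad Y^\kappa_u=S_u+\frac\kappa2\bigl(\Sigma(u)+\sigma^2u\bigr).
\end{equation}
Both expectations are positive and finite by Lemma \ref{lem_flow}.

\begin{theorem}[Conditional limits]\label{thm_limits}
Assume \eqref{E} and $\sigma^2>0$.
\begin{itemize}
\item[\rm(i)] If $\kappa_c\le1$, the limit
$\Phi_{\kappa_c}(\lambda):=\lim_{\kappa\uparrow\kappa_c}\Phi_\kappa(\lambda)$
exists for every $\lambda>0$. In all three regimes, there are pairwise distinct
probability measures $\nu_\kappa$, $0<\kappa\le\kappa_*$, on $(0,\infty)$ with
$H_{\nu_\kappa}=\Phi_\kappa$.
\item[\rm(ii)] If $z_t>0$ and $t^{-1}\log^+z_t\to v\in[0,-\m)$, then
\[
 \P_{z_t}(Z_t\in\cdot\mid Z_t>0)\Longrightarrow\nu_{\kappa(v)}
 \qquad\text{as }t\to\infty.
\]
In particular, the Yaglom limit exists from every $z>0$ and equals $\nu_{\kappa_*}$.
\end{itemize}
\end{theorem}

The second theorem treats arbitrary initial laws.

\begin{theorem}[Complete domains of attraction]\label{thm_domains}
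Assume \eqref{E} and $\sigma^2>0$, and let $\mu$ be a probability measure on $(0,\infty)$.
\begin{itemize}
\item[\rm(i)] Every conditional limit equals $\nu_\kappa$ for some $\kappa\in(0,\kappa_*]$.
\item[\rm(ii)] For $0<\kappa<\kappa_*$, we have $\mu_t\Longrightarrow\nu_\kappa$ if and only if
\[
 \lim_{x\to\infty}\frac{-\log\mu([x,\infty))}{\log x}=\kappa .
\]
\item[\rm(iii)] We have $\mu_t\Longrightarrow\nu_{\kappa_*}$ if and only if
$\int x^p\mu(\d x)<\infty$ for all $p\in(0,\kappa_*)$.
\end{itemize}
Whenever $\mu_t\Longrightarrow\nu_\kappa$, we have
$-t^{-1}\log\P_\mu(Z_t>0)\to\gamma(\kappa)$.
\end{theorem}

Thus the limit laws are built from the whole covariance function and the whole
branching mechanism, while their domains of attraction depend on the model only
through $\kappa_*$. The third theorem shows that the short-memory assumption is
sharp.

\begin{theorem}[The memory threshold]\label{thm_threshold}
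Suppose that $r$ is monotone on some half-line $[u_0,\infty)$.
\begin{itemize}
\item[\rm(i)] If $r$ is integrable, the Yaglom limit exists from every $z>0$ and
does not depend on $z$.
\item[\rm(ii)] If $r$ is not integrable, then $\mu_t(K)\to0$ for every initial law
$\mu$ and every compact $K\subset(0,\infty)$. In particular, there is no
conditional limit.
\end{itemize}
\end{theorem}

\begin{remark}
For $r=0$ and stable $\psi$, the laws $\nu_\kappa$ are those of \cite{Li26}, by
\cite[Lemma~3.3]{Li26}. The theorems then give back the Yaglom convergence in
\cite{LZZ} and the attraction criteria in \cite{Li26}, and we use neither result.
The regularity in \eqref{E} beyond integrability is needed only in Lemma
\ref{lem_max}. We do not know whether it can be removed for irregularly
oscillating covariances.
\end{remark}

\subsection{Proof strategy}

When $\kappa(v)<\kappa_c$, the environment conditioned on survival has a non-zero
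drift, and a change of the Gaussian mean leads to \eqref{Phi}. The difficult case
is $\kappa(v)=\kappa_c$. It contains the Yaglom limit in the weakly and
intermediately subcritical regimes. The conditioned environment then behaves like
a driftless path that is repelled by a wall. For independent increments one uses
fluctuation theory at this point, and that theory is not available here.

We perturb the problem instead. Tilting the environment by
$\exp(\eps S_{t/2})$ pulls the path away from the wall. For each fixed $\eps>0$,
the conditional limit can then be computed by conditioning on the endpoint, a
device that we take from \cite[Lemma~4.3]{Li26}. The main step is to prove that
the tilt changes the conditional law by an amount that tends to zero with $\eps$,
\emph{uniformly in $t$}.

For this we compare the conditioned environment with a log-concave measure. In
the Brownian case this measure is a penalization by an exponential functional, of
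the type studied in \cite{HY04}. The response of a local observable to the tilt is
its covariance with $S_{t/2}$. The classical Brascamp--Lieb inequality bounds this
covariance by $O(\sqrt t)$, whereas we need $O(1)$. We represent the covariance by
the Helffer--Sj\"ostrand equation \cite{HS94}, as is done for gradient fields in
\cite{NS97}. For correlated noise the equation is non-local, and the usual random
walk representation does not apply. Lemma \ref{lem_max} supplies the missing
maximum principle.

For general initial laws we locate the initial masses that account for survival,
as in \cite{Li26}. Without the Markov property, however, convergence of $\mu_t$ no
longer gives the survival rate directly. We recover the rate from the almost
everywhere differentiability of a Hopf--Lax formula.

Section \ref{sec_prelim} introduces the log-concave measure. Section
\ref{sec_stability} proves its stability under tilts. Theorem \ref{thm_limits} is
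proved in Section \ref{sec_construction}, and Theorems \ref{thm_domains} and
\ref{thm_threshold} are proved in Section \ref{sec_domains}.

\section{The Laplace exponent and a log-concave measure}\label{sec_prelim}

The letters $c,C$ denote positive constants that may change from line to line.

\subsection{Time reversal}

The path $Y_u=S_t-S_{t-u}$, $0\le u\le t$, has the same law as $(S_u)_{u\le t}$.
From now on we work with $Y$, and we write $Y_u=\m u+G_u$. The function
$u\mapsto\e^{-S_t}\mathsf v(t-u)$ solves \eqref{flow} with $y=Y$. Hence, for
$\lambda\in(0,\infty]$,
\begin{equation}\label{A}
 A_t(z,\lambda):=\E_z[1-\e^{-\lambda Z_t}]=\E[W_\lambda],\qquad
 W_\lambda:=1-\exp\{-z\e^{Y_t}\Xi_t(\lambda;Y)\},
\end{equation}
where $A_t(z,\infty)=\P_z(Z_t>0)$. For a path $y$ on $[0,t]$, put
\[
 O_u=\sup\{|y_w-y_u|:w\in[0,t],\ |w-u|\le2\}.
\]

\begin{lemma}\label{lem_flow}
Let $y,y'$ be continuous on $[0,t]$, where $t\ge1$, and let $\lambda\in(0,\infty]$.
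\begin{itemize}
\item[\rm(i)] As functions of $\lambda$, $\Xi_u(\lambda;y)$ is nondecreasing and
$\Xi_u(\lambda;y)/\lambda$ is nonincreasing. Moreover,
$\Xi_u(\lambda;y+a)=\e^{-a}\Xi_u(\lambda\e^a;y)$ for constant $a$, and
\[
 |\log\Xi_u(\lambda;y)-\log\Xi_u(\lambda;y')|\le\sup|y-y'|,\qquad u>0.
\]
\item[\rm(ii)] We have $\Xi_{u+1}\le C\exp(-\min_{[u,u+1]}y)$ and
\[
 \frac1{\Xi_t}\ge\frac1\lambda+c\int_0^t\e^{y_u-O_u}\,\d u .
\]
\item[\rm(iii)] For $0<u<w$,
\[
 0\le\log\frac{\Xi_u}{\Xi_w}\le C\int_u^w\bigl[(\Xi_u\e^{y_s})^\beta+\Xi_u\e^{y_s}\bigr]\,\d s .
\]
\end{itemize}
\end{lemma}

\begin{proof}
The function $\phi$ is increasing and concave, and $\phi(0)=0$. By \eqref{B},
$\phi(x)\le C(x^\beta+x)$. This gives (iii). By comparison, $\Xi$ is nondecreasing
in $\lambda$ and nonincreasing in $y$, and then
$\Xi_u/\lambda=\exp(-\int_0^u\phi(\e^{y}\Xi))$ is nonincreasing in $\lambda$. The
scaling identity is immediate. It yields
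$\Xi_u(\lambda;y+a)\ge\e^{-a}\Xi_u(\lambda;y)$ for $a\ge0$, and the Lipschitz bound follows.

For (ii), take an interval of length between $1$ and $2$, and let $a$ be the
minimum of $y$ on it. There $x=\e^a\Xi$ satisfies $x'\le-\psi(x)$. Choose $\bar x$
with $\int_{\bar x}^\infty\d\lambda/\psi(\lambda)=1/2$. After the first half unit of
time we have $x\le\bar x$, and so
\[
 (1/\Xi)'=\phi(\e^y\Xi)/\Xi\ge\e^a\phi(x)/x\ge\e^a\phi(\bar x)/\bar x .
\]
Thus $1/\Xi$ increases by at least $c\e^a$ over the interval. Partitioning $[0,t]$
into such intervals proves (ii).
\end{proof}

Until the end of Section \ref{sec_construction} we assume \eqref{E}. We also
assume $\sigma^2>0$, except in Lemma \ref{lem_tilted}(ii). Let
$\varrho=\sigma_0^2\delta_0+r(u)\d u$, with total variation $\|\varrho\|$. For
compactly supported functions of bounded variation,
\[
 \Cov\Bigl(\int g\,\d G,\int k\,\d G\Bigr)=\int g\,(\varrho*k).
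\]
The Fourier transform $\hat\varrho$ is continuous, $0\le\hat\varrho\le\|\varrho\|$,
and $\hat\varrho(0)=\sigma^2$. For bounded $k$ and $u<w$,
\begin{equation}\label{omega}
 \Bigl|\int_u^w(\varrho*k-\sigma^2k)\Bigr|\le2\|k\|_\infty\,\omega(w-u),\qquad
 \omega(h):=\int_\R(|s|\wedge h)|r(s)|\,\d s=o(h).
\end{equation}
Since $\Sigma(u)\le\|\varrho\|u$ and the oscillations of $G$ over unit intervals
have Gaussian tails, $G_u/u\to0$ almost surely.

\subsection{A Gaussian path above a soft wall}

In this subsection and in Section \ref{sec_stability}, the drift $\m$ may be any
real number. Fix $K\ge1$ and let $t\ge2$. Let $\alpha$ be a finite non-zero measure
on $[0,t]$. Let $\vartheta$ be a finitely supported signed measure on $[0,t]$ with
$\|\vartheta\|\le K$ and total mass $b\ge1/K$. Constants may depend on $K$, but
not on $t$, $\alpha$ or $\vartheta$.

For $x\in\R$ put $X_u=x-Y_u$, and define the probability measure
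\begin{equation}\label{Q}
 \Q_{\alpha,\vartheta}(\d x,\d Y)\ \propto\
 \exp\Bigl\{-\int X\,\d\vartheta-I\Bigr\}\,\d x\,\P(\d Y),\qquad
 I:=\int\e^{-X}\,\d\alpha .
\end{equation}
We write $\Q$ for this measure and for its expectation. Changing variables from
$x$ to $I$ shows that $I$ has the Gamma law with shape $b$, that $I$ is independent
of $Y$, and that $Y$ has law
\begin{equation}\label{QY}
 \Q(\d Y)\ \propto\ \exp\Bigl\{\int Y\,\d\vartheta\Bigr\}
 \Bigl(\int\e^{Y}\d\alpha\Bigr)^{-b}\,\P(\d Y).
\end{equation}
The densities in \eqref{Q} and \eqref{QY} are log-concave. Define
\[
 f(\d u)=\Q(\e^{-X_u})\,\alpha(\d u),\qquad k(u)=(f-\vartheta)([0,u]).
\]
The measure $f$ is the mean force exerted by the wall. Its total mass is
$\Q(I)=b$, so $k$ vanishes outside $[0,t)$ and $|k|\le2K$. Gaussian integration by
parts in \eqref{QY} gives
\[
 \Q(G_w)=\int\Cov(G_w,G_s)\,(\vartheta-f)(\d s)=\int_0^w\varrho*k .
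\]
Thus $w\mapsto\Q(Y_w)$ is Lipschitz with a uniform constant. By \eqref{omega},
\begin{equation}\label{mean}
 \Q(X_w-X_u)=\sigma^2\int_u^w(\kappa_c-k(s))\,\d s+O(\omega(w-u)),\qquad u<w .
\end{equation}

We use three facts about log-concavity. First, it is preserved by taking marginals
\cite{Pre73}. Second, if a random vector $\mathsf Y$ has a log-concave density with
respect to the law of a centred Gaussian vector $\mathsf G$, then
$\E g(\mathsf Y-\E\mathsf Y)\le\E g(\mathsf G)$ for every convex $g$ \cite{Har04}.
Third, a log-concave density $p$ on $\R$, with distribution function $\mathsf F$
and standard deviation $s$, satisfies
\begin{equation}\label{onedim}
 s\,\sup p\le C,\qquad \min(\mathsf F,1-\mathsf F)\le Cs\,p
\end{equation}
with a universal constant; see \cite{LV07,Bob99}.

Call $y\in\R$ a \emph{level at $u$} if $\alpha([u-1,u+1])\ge\e^y$.

\begin{lemma}\label{lem_basic}
Let $p,L,\eta>0$.
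\begin{itemize}
\item[\rm(i)] The oscillation of $X$ over an interval of length $L$ has uniformly
bounded exponential moments of every order. The laws of
$(X_{u+s}-X_u)_{0\le s\le L}$ form a tight family in $C[0,L]$.
\item[\rm(ii)] We have $\Q(\e^{-X_u+pO_u})\le C_p\Q(\e^{-X_u})$, and
$\Q(\e^{-X_w})\le C_L\Q(\e^{-X_u})$ for $|w-u|\le L$.
\item[\rm(iii)] If $y$ is a level at $u$, then $\Q(\e^{p(y-X_u)})\le C_p$.
\item[\rm(iv)] If $0$ is a level at $u$ and $\Q(\e^{-X_u})\ge\eta$, then $\Q(X_u^2)\le C_\eta$.
\item[\rm(v)] If $y,y'$ are levels at $u,w$ and $\Q(X_w-X_u)-y'+y\ge\eta|w-u|$, then
\[
 \Q(\e^{p(y'-X_w)})\le C\e^{-c|w-u|},
\]
where $c$ and $C$ depend on $p$ and $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply the convex comparison to finite-dimensional marginals of \eqref{QY}.
Exponentials of oscillations and moduli of continuity are convex functions of the
path, and the mean is Lipschitz. This proves (i). The measure proportional to
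$\e^{-X_u}\Q$ is $\Q_{\alpha,\vartheta+\delta_u}$, and (i) for this measure gives
(ii). Part (iii) follows from $\e^{y-X_u}\le I\e^{O_u}$.

In (iv), part (iii) and the Paley--Zygmund inequality show that $X_u$ lies in a
fixed bounded interval with probability at least $c_\eta$. Its density is
log-concave, so \eqref{onedim} bounds its variance. Chebyshev's inequality then
bounds its mean.

For (v), put $h=|w-u|$. By convex comparison, $X_w-X_u$ is sub-Gaussian around its
mean with variance parameter $\|\varrho\|h$. Together with (iii) at $u$, this gives
$\Q(X_w-y'\le\eta h/4)\le C\e^{-ch}$. Now use the Cauchy--Schwarz inequality and
(iii) at $w$.
\end{proof}

\section{Stability under linear tilts}\label{sec_stability}

This section proves the following estimate. Its constant depends neither on $t$
nor on the points at which the tilt acts.

\begin{proposition}\label{prop_stability}
Fix $K,L\ge1$ and $\eta>0$. Suppose that $\alpha([0,1])\ge1$. Let $\alpha'$ be a
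finitely supported measure on $[0,L]\cap[0,t]$ with mass at most $K$, and put
$F=\exp(-\int\e^{-X}\d\alpha')$. For $w,w'\in[0,t]$, put
$\vartheta_\eps=\vartheta+\eps(\delta_w-\delta_{w'})$. Then
\[
 |\Q_{\alpha,\vartheta_\eps}(F)-\Q_{\alpha,\vartheta}(F)|\le\eta+C_{K,L,\eta}\,\eps,
 \qquad 0\le\eps\le1 .
\]
\end{proposition}

\subsection{A non-local maximum principle}

Let $\cH$ be a real Hilbert space with inner product $\langle\cdot,\cdot\rangle$
and norm $|\cdot|$. Write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and
norm of $L^2(\R;\cH)$, and put $\Delta N(u)=N(u)-N(u-)$.

\begin{lemma}\label{lem_max}
Let $N:\R\to\cH$ be a right-continuous step function with finitely many jumps,
vanishing outside a compact subset of $[0,\infty)$. Let $D$ be a primitive of
$\varrho*N$. If
\begin{equation}\label{sign}
 \langle D(u),\Delta N(u)\rangle\ge0\qquad\text{for all }u>L,
\end{equation}
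then $\sup|D|\le C(|D(0)|+\|N\|)$, where $C$ depends only on $\varrho$ and $L$.
\end{lemma}

For white noise, \eqref{sign} makes $|D|^2$ convex on $(L,\infty)$, and the lemma
is elementary. We show that the errors caused by $r$ can be absorbed.

\begin{proof}
Since $|D(L)|\le|D(0)|+C\|N\|$, we may translate by $L$. So assume that
\eqref{sign} holds for $u>0$ and that $N=0$ on $(-\infty,-L)$. Let $\eta>0$ be
small, to be fixed at the end. Constants $C$ do not depend on $\eta$, while
constants $C_\eta$ may. By \eqref{E}, we can split $r=r_1+r_2$ into bounded even
functions, with $r_2$ the restriction of $r_b$ to large $|u|$, such that
\[
 \int|u|\,|r_1(u)|\,\d u<\infty,\qquad \int_0^\infty u\,|\d r_2(u)|\le\eta .
\]
In particular $\|r_2\|_1\le2\eta$. Let $\mathsf J_i$ be the odd function equal to
$-\int_u^\infty r_i$ for $u>0$, and put $\mathsf J=\mathsf J_1+\mathsf J_2$. Then
$\mathsf J_1\in L^1\cap L^2$, and $\mathsf J'=\varrho-\sigma^2\delta_0$ in the sense
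of distributions. Hence
\[
 P:=\sigma^{-2}(D-\mathsf J*N)\quad\text{satisfies}\quad P'=N .
\]
Put $M=\sup|P|<\infty$. Since $\mathsf J_2*N=\mathsf J_2'*P$,
\begin{equation}\label{DP}
 \sup|D-\sigma^2P|\le C_\eta\|N\|+4\eta M .
\end{equation}
Fix an even real Schwartz function $\chi$ with $0\le\hat\chi\le1$, $\hat\chi(0)=1$,
and $\hat\chi$ supported in $\{\hat\varrho\ge\sigma^2/2\}$. Put
\[
 \tilde N=\chi*N,\qquad \cE=\int_0^\infty u|\tilde N(u)|^2\,\d u<\infty .
\]
For $T>0$ let $\varpi(u)=\min(u^+,T)$. Multiply \eqref{sign} by $\varpi(u)$, sum
over the jumps, and integrate by parts. This gives
\begin{equation}\label{energy}
 (\varpi N,\varrho*N)+\int_0^T\langle N,D\rangle\,\d u\le0 .
\end{equation}
We bound the two terms from below.

\smallskip\noindent\textit{The first term.} Write
\[
 \varrho=\varrho_1+\chi*\chi*\bigl(r_2+\tfrac14\sigma^2\delta_0\bigr).
\]
If $2\eta\le\sigma^2/4$, then $\hat\varrho_1\ge0$. The even measure $\varrho_1$ has
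a finite first absolute moment. Indeed,
\[
 \int|u|\,|r_2(u)-r_2(u-h)|\,\d u\le|h|\int(|s|+|h|)\,|\d r_2(s)|,
\]
so $r_2-\chi*\chi*r_2$ has this property. By symmetry,
\begin{align*}
 (\varpi N,\varrho_1*N)&=\bigl(\sqrt\varpi N,\varrho_1*(\sqrt\varpi N)\bigr)\\
 &\quad+\frac12\iint\bigl(\sqrt{\varpi(u)}-\sqrt{\varpi(u-h)}\bigr)^2
 \langle N(u),N(u-h)\rangle\,\d u\,\varrho_1(\d h).
\end{align*}
The first summand is non-negative, and the square in the second is at most $|h|$.
Hence $(\varpi N,\varrho_1*N)\ge-C_\eta\|N\|^2$. Also
$\|\chi*(\varpi N)-\varpi\tilde N\|\le C\|N\|$, because $\varpi$ is $1$-Lipschitz.
Therefore
\[
 (\varpi N,\varrho*N)\ge\frac{\sigma^2}4\int\varpi|\tilde N|^2
 +(\varpi\tilde N,r_2*\tilde N)-C_\eta\|N\|^2 .
\]
Consider
\[
 (\varpi\tilde N,r_2*\tilde N)=\iint_{u>0}\varpi(u)\,r_2(u-s)
 \langle\tilde N(u),\tilde N(s)\rangle\,\d s\,\d u .
\]
Where $s\ge u/2$ we have $\varpi(u)\le\sqrt{2us}$. By Young's inequality this
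region contributes at most $C\eta\cE$. Where $s<u/2$, we integrate by parts in $s$.
The primitive $\chi*P$ of $\tilde N$ is bounded by $CM$, so
\[
 \Bigl|\int_{-\infty}^{u/2}r_2(u-s)\tilde N(s)\,\d s\Bigr|\le CM\,r^*(u/2),
 \qquad r^*(h):=|\d r_2|([h,\infty)).
\]
We have $hr^*(h)\le\eta$ and $\int_0^\infty r^*\le\eta$, whence
$\int_0^\infty u\,r^*(u/2)^2\,\d u\le4\eta^2$. By the Cauchy--Schwarz inequality,
this region contributes at most $C\eta M\sqrt\cE$. Altogether,
\begin{equation}\label{first}
 (\varpi N,\varrho*N)\ge\frac{\sigma^2}4\int\varpi|\tilde N|^2
 -C\eta(\cE+M^2)-C_\eta\|N\|^2 .
\end{equation}

\smallskip\noindent\textit{The second term.} We have $D=\sigma^2P+\mathsf J*N$.
Since $\mathsf J$ is odd, the part of the double integral over $[0,T]^2$ vanishes,
and so
\[
 \int_0^T\langle N,D\rangle=\frac{\sigma^2}2\bigl(|P(T)|^2-|P(0)|^2\bigr)
 +\int_0^T\!\!\int_{s\notin[0,T]}\mathsf J(u-s)\langle N(u),N(s)\rangle\,\d s\,\d u .
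\]
The contribution of $\mathsf J_1$ is at most $C_\eta\|N\|^2$ in absolute value. For
$h>0$ we have $\mathsf J_2(h)=\int_0^\infty(y-h)^+\,\d r_2(y)$. Writing
$(y-(s-u))^+=\int\mathbf 1_{\{s-y\le a\le u\}}\,\d a$, we get
\begin{align*}
 &\int_0^T\!\!\int_T^\infty(y-(s-u))^+\langle N(u),N(s)\rangle\,\d s\,\d u\\
 &\qquad=\int_{T-y}^T\bigl\langle P(T)-P(a^+),\,P(a+y)-P(T)\bigr\rangle\,\d a .
\end{align*}
This is at most $4yM^2$ in absolute value. The same bound holds for the region
$s<0$. Hence $\mathsf J_2$ contributes at most $8\eta M^2$.

\smallskip\noindent\textit{Conclusion.} Inserting these bounds and \eqref{first}
in \eqref{energy}, we obtain, for every $T>0$,
\[
 \frac14\int\varpi|\tilde N|^2+\frac12|P(T)|^2
 \le\frac12|P(0)|^2+C\eta(\cE+M^2)+C_\eta\|N\|^2 .
\]
Take the supremum over $T$ of each term on the left. For $u<0$ we have
$|P(u)|\le|P(0)|+\sqrt L\|N\|$. Using \eqref{DP} to bound $|P(0)|$, we arrive at
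\[
 \cE+M^2\le C|D(0)|^2+C\eta(\cE+M^2)+C_\eta\|N\|^2 .
\]
Choose $\eta$ so that $C\eta\le1/2$, and apply \eqref{DP} once more.
\end{proof}

\subsection{Covariance bounds and proof of Proposition \ref{prop_stability}}

Suppose that $\alpha$, $\alpha'$ and $\vartheta$ are supported by a finite set
$0=u_0<u_1<\dots<u_n$. Let $\Q^x$ be $\Q$ conditioned on $X_0=x$, let $\Cov^x$ be
the corresponding covariance, and put $a(x)=\Q^x(I)$.

\begin{lemma}\label{lem_cov}
With $F$ as in Proposition \ref{prop_stability}, for all $x$ and $j$,
\[
 |\Cov^x(F,X_{u_j})|+|\Cov^x(I,X_{u_j})|\le C_L(1+a(x)).
\]
\end{lemma}

\begin{proof}
Write $X_i=X_{u_i}$ and $\alpha_i=\alpha(\{u_i\})$. Under $\Q^x$, the vector
$(X_1,\dots,X_n)$ has density proportional to $\exp(-\sum\alpha_i\e^{-X_i})$ with
respect to a Gaussian law with covariance $\Gamma_{ij}=\Cov(G_{u_i},G_{u_j})$. The
matrix $\Gamma$ is invertible because $\hat\varrho>0$ near the origin. Let $\cH$ be
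the Sobolev space of functions on $\R^n$ with
\[
 |\varphi|^2=\Q^x(\varphi^2+\nabla\varphi\cdot\Gamma\nabla\varphi).
\]

We first bound the Hessian of the perturbation as a form on $\cH$. The function
$\mathcal Z(x)=\E\exp(\int Y\d\vartheta-\e^{-x}\int\e^Y\d\alpha)$ is log-concave,
and $(\log\mathcal Z)'=a$. Hence
\[
 \Q^x(\e^{I/2})=\mathcal Z(x+\log2)/\mathcal Z(x)\le2^{a(x)} .
\]
By the Bakry--\'Emery criterion \cite[Section~5.7]{BGL14},
$\operatorname{Ent}(\varphi^2)\le2\Q^x(\nabla\varphi\cdot\Gamma\nabla\varphi)$.
The entropy inequality then gives
\[
 \Q^x(I\varphi^2)\le2\operatorname{Ent}(\varphi^2)+2\Q^x(\varphi^2)\log\Q^x(\e^{I/2})
 \le M_x|\varphi|^2,\qquad M_x:=4+2a(x).
\]
So the relations
$\langle q_i\varphi,\varphi'\rangle=\alpha_i\Q^x(\e^{-X_i}\varphi\varphi')$ define
non-negative operators $q_i$ on $\cH$, with $\sum_iq_i\le M_x$.

For $g\in\cH$, define $s_i\in\cH$ by
$\langle s_i,\varphi\rangle=\Q^x(\varphi\,\partial_ig)$. The Helffer--Sj\"ostrand
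formula \cite{HS94,Joh00}, in its weak form, states that
\begin{equation}\label{HS}
 \Cov^x(g,X_j)=\Q^x(D_j),
\end{equation}
where $(D_1,\dots,D_n)\in\cH^n$ is the unique solution of
\begin{equation}\label{HSeq}
 \sum_j(\Gamma^{-1})_{ij}D_j+q_iD_i=s_i,\qquad 1\le i\le n .
\end{equation}
(In coordinates in which $\Gamma$ is the identity, \eqref{HSeq} is the usual
equation $(-\mathcal L+\nabla^2U)D=\nabla g$. Here $\e^{-U}$ is the density of
$\Q^x$, and $\mathcal L=\Delta-\nabla U\cdot\nabla$.) Define
\[
 N(u)=\mathbf 1_{\{u\ge0\}}\sum_{i:\,u_i>u}\sum_j(\Gamma^{-1})_{ij}D_j,\qquad
 D(u)=\int_0^u\varrho*N .
\]
By the definition of $\Gamma$ and by \eqref{HSeq},
\[
 D(u_j)=D_j,\qquad (N,\varrho*N)=\sum_{i,j}(\Gamma^{-1})_{ij}\langle D_i,D_j\rangle,
 \qquad \Delta N(u_i)=q_iD_i-s_i\quad(i\ge1).
\]

We apply this with $g=F$ and $\tilde D=D$, and with $g=-I$ and $\tilde D=D-1$. Put
\[
 e_i=\langle q_i\tilde D(u_i),\tilde D(u_i)\rangle,\qquad
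 \cE_0=(N,\varrho*N)+\sum_ie_i .
\]
If $g=F$, then $s_i=0$ for $u_i>L$. Since $\sum_i|\partial_iF|\le1$ pointwise, every
partial sum of the $s_i$ has norm at most $1$. Pairing \eqref{HSeq} with $D_i$ gives
\[
 \cE_0=\Q^x\Bigl(\sum_iD_i\,\partial_iF\Bigr)\le\int_0^L|\varrho*N|\,\d u
 \le(L\|\varrho\|\cE_0)^{1/2}.
\]
If $g=-I$, then $s_i=q_i1$, so that $\Delta N(u_i)=q_i\tilde D(u_i)$ for all
$i\ge1$. The same pairing gives
\[
 \cE_0=-\sum_i\langle q_i\tilde D(u_i),1\rangle\le(a(x)\cE_0)^{1/2}.
\]
In both cases $\cE_0\le C_LM_x$, $|\tilde D(0)|\le1$, and $(\tilde D,N)$ satisfies
\eqref{sign}.

It remains to bound $\|N\|$. For any set $\mathcal J$ of indices, the
Cauchy--Schwarz inequality gives
\[
 \Bigl|\sum_{i\in\mathcal J}q_i\tilde D(u_i)\Bigr|^2\le M_x\sum_{i\in\mathcal J}e_i .
\]
As $N$ vanishes near $+\infty$, it follows that $\sup|N|\le1+(M_x\cE_0)^{1/2}$. It
also follows that, for $u\ge L$ and $h>0$,
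\[
 |N(u+h)-N(u)|^2\le M_x\sum_{u<u_i\le u+h}e_i .
\]
Hence $\|N(\cdot+h)-N\|^2\le C_LM_x^2$ for $0\le h\le1$. The function
$\hat\varrho(\theta)+\int_0^1|\e^{\mathrm ih\theta}-1|^2\d h$ is bounded away from
zero on $\R$. By Plancherel's theorem,
\[
 \|N\|^2\le C(N,\varrho*N)+C\int_0^1\|N(\cdot+h)-N\|^2\,\d h\le C_LM_x^2 .
\]
Lemma \ref{lem_max} now gives $\sup|\tilde D|\le C_LM_x$, and \eqref{HS} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_stability}]
By \eqref{Q}, $\Q_{\alpha,\vartheta}(F)$ is the ratio of the normalizing constants
in \eqref{QY} for $\alpha+\alpha'$ and for $\alpha$. Move the mass of $\alpha$ to
the left endpoints of a fine grid. By dominated convergence, it suffices to treat
finitely supported $\alpha$. We may assume that the support set contains $w$ and
$w'$. Let $\Q=\Q_{\alpha,\vartheta_\eps}$, $\ell=X_w-X_{w'}$ and
$\bar\ell(x)=\Q^x(\ell)$. Then
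\[
 -\frac{\d}{\d\eps}\Q(F)=\Cov(F,\ell)
 =\Q\bigl(\Cov^{X_0}(F,\ell)\bigr)+\Cov\bigl(\Q^{X_0}(F),\bar\ell(X_0)\bigr).
\]
Since $\Q(a(X_0))=b\le K$, Lemma \ref{lem_cov} bounds the first term on the right by
a constant. As $\ell$ is a function of $Y$, we have
$\bar\ell'(x)=\Cov^x(I,\ell)$, so the lemma also gives
$\Q|\bar\ell'(X_0)|\le C$. Let $\mathsf F$ and $s$ be the distribution function and
the standard deviation of $X_0$. Since $0\le F\le1$, the second term is bounded in
absolute value by
\[
 \Q\bigl|\bar\ell(X_0)-\Q\bar\ell(X_0)\bigr|
 \le2\int|\bar\ell'|\,\mathsf F(1-\mathsf F)\,\d x\le Cs,
\]
where we used \eqref{onedim}.

Suppose that $1-\Q(F)\ge\eta$. Since $1-F\le\int\e^{-X}\d\alpha'$, Lemma
\ref{lem_basic}(ii) gives $\Q(\e^{-X_0})\ge c\eta$. Then $s\le C_\eta$ by Lemma
\ref{lem_basic}(iv). Thus $\eps\mapsto\max\{\eta,1-\Q_{\alpha,\vartheta_\eps}(F)\}$
is Lipschitz with constant $C_{K,L,\eta}$, which proves the proposition.
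\end{proof}

\section{Construction of the conditional limits}\label{sec_construction}

We return to $\m<0$. Throughout this section, $t\to\infty$ along a sequence,
$z=z_t>0$, and
\[
 y_t:=\log^+z_t,\qquad y_t/t\to v\in[0,-\m).
\]
For $\eps\ge0$, define the tilted transform
\[
 R^\eps_t(\lambda):=\frac{\E[\e^{\eps(Y_t-Y_{t/2})}W_\lambda]}
 {\E[\e^{\eps(Y_t-Y_{t/2})}W_\infty]} .
\]
By \eqref{A}, $R^0_t$ is the modified Laplace transform of the conditional law from $z_t$.

\subsection{Asymptotics with a non-zero drift}

\begin{lemma}\label{lem_tilted}
Let $\lambda>0$.
\begin{itemize}
\item[\rm(i)] Fix $\eps\ge0$, and suppose that
$\kappa:=\kappa_c-v/\sigma^2-\eps/2$ lies in $(0,\kappa_*)$. Then
$R^\eps_t(\lambda)\to\Phi_\kappa(\lambda)$. If $\eps=0$, then also
\[
 -t^{-1}\log A_t(z_t,\infty)\to\gamma(\kappa)-\kappa v .
\]
\item[\rm(ii)] If $\sigma^2\ge0$ and $\m+\sigma^2+v<0$, then $R^0_t(\lambda)\to\Phi_1(\lambda)$.
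\end{itemize}
\end{lemma}

\begin{proof}
Write $g_a(s)=(1-\e^{-as})/a$, with $g_0(s)=s$.

(i) Put $\zeta=Y_t+y_t$ and $\ell=Y_t-Y_{t/2}$. Let $\P^*$ be the probability
measure proportional to $\e^{\kappa_t\zeta+\eps\ell}\,\P$, where $\kappa_t$ is
chosen so that $\E^*\zeta=0$. Since $\Cov(\ell,Y_t)=\Sigma(t)/2$, this means
\[
 y_t+\m t+(\kappa_t+\eps/2)\Sigma(t)=0,
\]
and therefore $\kappa_t\to\kappa$. Under $\P^*$ the covariance of $Y$ is unchanged, and
\[
 \E^*Y_u=\m u+\int_0^u\varrho*\bigl(\kappa_t\mathbf 1_{[0,t]}+\eps\mathbf 1_{[t/2,t]}\bigr).
\]
Let $h_t(u)=\Cov(G_u,G_t)/\Sigma(t)$. Then $h_t(0)=0$, $h_t(t)=1$ and
$|h_t'|\le C/t$. Under $\P^*(\,\cdot\mid\zeta=x)$, the path $Y$ has the law of
\begin{equation}\label{bridge}
 \E^*Y_u+G_u+(x-G_t)h_t(u),\qquad 0\le u\le t,
\end{equation}
with $G$ centred. Put $\tilde z=z\wedge1$, so that
$W_\lambda/\tilde z=g_{\tilde z}(\e^\zeta\Xi_t(\lambda))$. We have
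\begin{equation}\label{endpoint}
 \frac{\sqrt{2\pi\Sigma(t)}}{\tilde z}\cdot
 \frac{\E[\e^{\eps\ell}W_\lambda]}{\E[\e^{\kappa_t\zeta+\eps\ell}]}
 =\int_\R\e^{-\kappa_tx-x^2/(2\Sigma(t))}\,
 \E^*\bigl[g_{\tilde z}(\e^x\Xi_t(\lambda))\bigm|\zeta=x\bigr]\,\d x .
\end{equation}
Here and in the rest of this step, $\lambda=\infty$ is allowed. By Lemma
\ref{lem_flow}(ii), $\Xi_t\le C\e^{O_0}$ and $\e^{Y_t}\Xi_t\le C\e^{O_t}$. Treating
the cases $z\ge1$ and $z<1$ separately, we get
\[
 W_\lambda/\tilde z\le C\min(1,\e^\zeta)\,\e^{O_0+O_t}.
\]
By \eqref{bridge}, the last exponential has conditional second moment at most
$C\e^{C|x|/t}$. Since $0<\kappa<1$, the integrand in \eqref{endpoint} is dominated
by an integrable function for large $t$. The variables under the conditional
expectation are also uniformly integrable for each $x$.

Pass to a subsequence along which $\tilde z\to a\in[0,1]$ and
$\e^{-y_t}\to\theta\in[0,1]$, and fix $x$. The covariances between increments near
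$0$ and increments near $t$ tend to zero. By \eqref{bridge}, the paths $(Y_u)$ and
$(Y_{t-u}-Y_t)$ therefore converge jointly in law, locally uniformly, to
independent processes $Y^\kappa$ and $\hat Y$. The law of $\hat Y$ does not depend
on $x$, and $\hat Y_u/u\to v-\sigma^2\eps/2$.

Next we control the middle of the path. Put $d(u)=\min(u,t-u)$. By \eqref{omega},
the mean of $Y$ has asymptotic slope $-v-\sigma^2\eps/2$ on $[0,t/2]$ and
$-v+\sigma^2\eps/2$ on $[t/2,t]$. Also $\E^*Y_t=-y_t$, and
$y_t\ge(2v-o(1))(t-u)$ for $u\ge t/2$. Hence
\[
 \E^*Y_u\le-(v+\sigma^2\eps/2-o(1))\,d(u)+C\omega(d(u)).
\]
Here $v+\sigma^2\eps/2=\sigma^2(\kappa_c-\kappa)>0$. The random part of
\eqref{bridge} is sublinear when seen from either end. Consequently
$Y_u\le-c\,d(u)$ for all $u\in[L,t-L]$, with a probability that tends to $1$ as
$t\to\infty$ and then $L\to\infty$. By Lemma \ref{lem_flow}(iii),
$\Xi_{t-L}/\Xi_L\to1$ in probability in the same double limit.

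On $[t-L,t]$, the function $\e^x\Xi$ solves \eqref{flow} for the path $Y-x$, and
$\e^{Y_{t-u}-x}$ converges to $\theta\e^{\hat Y_u}$. The corresponding limiting flow
maps over the last $L$ units of time decrease, as $L\to\infty$, to a random map
$\mathsf G$. These maps are contractions in the logarithmic scale, by Lemma
\ref{lem_flow}(i). If $\theta=0$, then $\mathsf G$ is the identity. If $\theta>0$,
then $v=0$, so $\hat Y$ drifts to $-\infty$ and $\mathsf G$ is positive by Lemma
\ref{lem_flow}(iii). We conclude that $\e^x\Xi_t(\lambda)$ converges in law to
$\mathsf G(\e^x\Xi_\infty(\lambda;Y^\kappa))$, with $\mathsf G$ independent of
$Y^\kappa$. After a translation in $x$, the limit of \eqref{endpoint} becomes
\[
 \E[\Xi_\infty(\lambda;Y^\kappa)^\kappa]\int_\R\e^{-\kappa x}\,\E\bigl[g_a(\mathsf G(\e^x))\bigr]\,\d x .
\]
The integral is positive, finite and independent of $\lambda$. Dividing by the value
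at $\lambda=\infty$ gives $\Phi_\kappa(\lambda)$ along every subsequence. If
$\eps=0$, then $v>0$, $\tilde z=1$ for large $t$, and
$\log\E\e^{\kappa_t\zeta}=-(\gamma(\kappa)-\kappa v)t+o(t)$. This gives the rate.

(ii) Now let $\P^*$ be proportional to $\e^{Y_t}\P$. Then
\[
 A_t(z,\lambda)=z\,\E[\e^{Y_t}]\;\E^*\bigl[g_{z\e^{Y_t}}(\Xi_t(\lambda))\bigr].
\]
Under $\P^*$, the path $Y$ converges locally in law to $Y^1$, and its mean is
$(\m+\sigma^2)u+O(\omega(u))$. Thus $z\e^{Y_t}\to0$ in probability. By Lemma
\ref{lem_flow}(iii), $\Xi_t(\lambda)$ converges in law to
$\Xi_\infty(\lambda;Y^1)$. The bound $\Xi_t\le C\e^{O_0}$ gives uniform
integrability, and the assertion follows.
\end{proof}

\subsection{Localization at the two ends}

In this subsection $\eps=\eps_t\in[0,1]$ tends to zero. We take
\[
 \alpha=\mathrm{Leb}_{[0,t]}+z\delta_t,\qquad
 \vartheta_\eps=\delta_t+\eps(\delta_t-\delta_{t/2}),\qquad
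 \Q_\eps=\Q_{\alpha,\vartheta_\eps}.
\]
For this $\alpha$, $0$ is a level at every point and $y_t$ is a level at $t$. On
$[0,t)$, the measure $f$ has density $\Q(\e^{-X_u})$. The first lemma says that a
path which leaves the wall with a positive mean slope receives little further force.

\begin{lemma}\label{lem_escape}
For $\eta>0$ there is $c_\eta>0$ with the following property. Let
$\Q=\Q_{\alpha,\vartheta}$, where the negative part of $\vartheta$ has mass at most
$\eta$ on $(0,t)$. If $u\in[0,t)$ and $\Q(\e^{-X_u})\le c_\eta$, then
\[
 k(u)\le\kappa_c-3\eta\ \text{ implies }\ f((u,t))\le\eta,\qquad
 k(u-)\ge\kappa_c+3\eta\ \text{ implies }\ f((0,u))\le\eta .
\]
\end{lemma}

\begin{proof}
Suppose that the first implication fails, and choose $w_0\in(u,t)$ with
$f((u,w_0))=\eta$. Then $k\le\kappa_c-\eta$ on $(u,w_0)$. By \eqref{mean}, if $L$ is
large,
\[
 \Q(X_w-X_u)\ge\sigma^2\eta(w-u)/2,\qquad u+L\le w\le w_0 .
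\]
By Lemma \ref{lem_basic}(v), we can fix $L$, depending only on $\eta$ and $K$, so
that these $w$ carry $f$-mass at most $\eta/3$. By Lemma \ref{lem_basic}(ii), the
rest of $(u,w_0)$ carries mass at most $C_Lc_\eta$, which is below $\eta/3$ if
$c_\eta$ is small. This is a contradiction. The second implication is proved in
the same way, moving to the left of $u$.
\end{proof}

\begin{lemma}\label{lem_tight}
For $0<a<\kappa(v)$, we have $\limsup_t\Q_\eps(\e^{aX_0})<\infty$.
\end{lemma}

\begin{proof}
Put $\eta=(\kappa(v)-a)/4$. For $p\in[0,a]$, let
$\Q^{(p)}=\Q_{\alpha,\vartheta_\eps-p\delta_0}$, and let $f$ and $k$ refer to this
measure. Then $k(0)=p$, and $f$ has total mass $1-p\ge4\eta$.

Suppose that $\Q^{(p)}(\e^{-X_0})\le c_\eta$ and that $\eps\le\eta$. Lemma
\ref{lem_escape} gives $f((0,t))\le\eta$, so $k\le a+2\eta$ on $[0,t)$. By
\eqref{mean}, for large $t$,
\[
 \Q^{(p)}(X_t-X_0)\ge(v+2\sigma^2\eta)t-o(t)\ge y_t+\sigma^2\eta t .
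\]
Lemma \ref{lem_basic}(v) then gives $f(\{t\})\le C\e^{-ct}$. For large $t$ this
contradicts the value of the total mass.

Thus $\Q^{(p)}(\e^{-X_0})>c_\eta$ for large $t$ and all $p\in[0,a]$. By Lemma
\ref{lem_basic}(iv), $\Q^{(p)}(X_0)\le C$. Finally,
$\log\Q_\eps(\e^{aX_0})=\int_0^a\Q^{(p)}(X_0)\,\d p$.
\end{proof}

\begin{lemma}\label{lem_middle}
We have
\[
 \lim_{L\to\infty}\limsup_t\int_L^{t-L}\Q_\eps\bigl(\e^{-X_u}+\e^{-\beta X_u}\bigr)\,\d u=0 .
\]
\end{lemma}

\begin{proof}
Under $\Q_\eps$ we have $k(u)=f([0,u])+\eps\mathbf 1_{\{u\ge t/2\}}$ on $[0,t)$. This
function is nondecreasing and at most $1+\eps$.

Suppose first that $\kappa_c>1$ or $v>0$. We claim that
$\int_0^t(\kappa_c-k)\ge ct$ for large $t$. For $\kappa_c>1$ this is clear. For
$v>0$ it follows from \eqref{mean}, since $\Q_\eps(X_t)\ge y_t-C$ by Lemma
\ref{lem_basic}(iii) and $\Q_\eps(X_0)\le C$ by Lemma \ref{lem_tight}. As $k$ is
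nondecreasing, $\int_0^u(\kappa_c-k)\ge cu$ for all $u\le t$. The assertion now
follows from \eqref{mean} and Lemma \ref{lem_basic}(v).

Now let $\kappa_c\le1$ and $v=0$. Put $\eta_0=\beta/8$ and fix
$\eta\in(0,\eta_0/2)$. By \eqref{mean} and the monotonicity of $k$, we have the
following bounds, up to errors $O(\omega(u))$ in the first line and
$O(\omega(t-u))$ in the others:
\begin{align*}
 \Q_\eps(X_u-X_0)&\ge\sigma^2\eta u&&\text{if }k(u)\le\kappa_c-\eta,\\
 \Q_\eps(X_u-X_t)&\ge\sigma^2\eta(t-u)&&\text{if }k(u)\ge\kappa_c+\eta,\\
 \Q_\eps(X_u-X_t)+y_t&\ge\sigma^2\eta(t-u)&&\text{if }k(u)>\kappa_c-\eta\text{ and }y_t\ge\sigma^2\eta_0(t-u).
\end{align*}
By Lemma \ref{lem_basic}(v), these three sets contribute at most
$C_\eta\e^{-c_\eta L}$ to the integral when $L$ is large. Let $\mathcal U$ be the set
of the remaining points $u\ne t/2$ in $[L,t-L]$. On $\mathcal U$ we have
$|k-\kappa_c|<\eta$, so
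\begin{equation}\label{fU}
 \int_{\mathcal U}\Q_\eps(\e^{-X_u})\,\d u=f(\mathcal U)\le2\eta .
\end{equation}

Fix $u\in\mathcal U$, so that $y_t<\sigma^2\eta_0(t-u)$. Let
$\Q'=\Q_{\alpha,\vartheta_\eps+\beta\delta_u}$, with associated $f'$ and $k'$. We
claim that $\Q'(\e^{-X_u})>c_{\eta_0}$ when $L$ is large and $\eps\le\eta_0$. Suppose not.

If $k'(u-)\ge\kappa_c+3\eta_0$, then Lemma \ref{lem_escape} gives
$k'(u-)=f'((0,u))+\eps\mathbf 1_{\{u>t/2\}}\le2\eta_0$, which is impossible. Hence
$k'(u)=k'(u-)-\beta\le\kappa_c-5\eta_0$. Lemma \ref{lem_escape} now gives
$f'((u,t))\le\eta_0$, so $k'\le\kappa_c-3\eta_0$ on $[u,t)$. By \eqref{mean},
\[
 \Q'(X_t-X_u)-y_t\ge2\sigma^2\eta_0(t-u)-C\omega(t-u),
\]
and Lemma \ref{lem_basic}(v) yields $f'(\{t\})\le C\e^{-cL}$. On the other hand,
$\kappa_c\le1$ gives $f'(\{t\})=1+\eps-k'(t-)\ge3\eta_0$. This contradiction proves
the claim.

By Lemma \ref{lem_basic}(iv), $\Q'(X_u)\le C$, with $C$ independent of $\eta$.
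Jensen's inequality gives
\[
 \frac{\Q_\eps(\e^{-X_u})}{\Q_\eps(\e^{-\beta X_u})}=\Q'(\e^{-(1-\beta)X_u})\ge\e^{-C},
 \qquad u\in\mathcal U .
\]
By \eqref{fU}, the set $\mathcal U$ contributes at most $2(1+\e^C)\eta$. Let
$L\to\infty$ and then $\eta\downarrow0$.
\end{proof}

We can now remove the tilt.

\begin{proposition}\label{prop_untilt}
If $\eps_t\to0$, then $R^{\eps_t}_t(\lambda)-R^0_t(\lambda)\to0$ for every
$\lambda>0$. Moreover, for $0<a<\kappa(v)$,
\begin{equation}\label{boundary}
 \limsup_tR^0_t(\lambda)\le C_a\lambda^a\quad(\lambda>0),\qquad
 \lim_{\lambda\to\infty}\liminf_tR^0_t(\lambda)=1 .
\end{equation}
\end{proposition}

\begin{proof}
Put $I_*=z\e^{-X_t}$ and
$\tilde\Xi_u=\e^{X_0}\Xi_u(\lambda;Y)=\Xi_u(\lambda\e^{X_0};-X)$. By \eqref{QY}, the
law of $Y$ under $\Q_\eps$ is proportional to $\e^{\eps(Y_t-Y_{t/2})}(I_*/I)\,\P$.
Therefore
\[
 R^\eps_t(\lambda)=\frac{\Q_\eps(F_\lambda)}{\Q_\eps(F_\infty)},\qquad
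 F_\lambda:=\frac I{I_*}W_\lambda=I\,g_{I_*}(\tilde\Xi_t).
\]

\smallskip\noindent\textit{Uniform integrability.} Let
$\mathcal K=I^{-1}\int\e^{-X_u+O_u}\alpha(\d u)\ge1$. By the Cauchy--Schwarz
inequality, $\int\e^{-X_u-O_u}\alpha(\d u)\ge I/\mathcal K$. Using
$1-\e^{-s}\le2s/(1+s)$ and Lemma \ref{lem_flow}(ii), we obtain
\begin{equation}\label{Fbound}
 F_\lambda\le\frac{2I}{1/\tilde\Xi_t+I_*}
 \le\frac{CI}{\lambda^{-1}\e^{-X_0}+I/\mathcal K}
 \le C\mathcal K\min(1,\lambda I\e^{X_0}).
\end{equation}
For $p\ge1$, Jensen's inequality gives
$\mathcal K^p\le I^{-1}\int\e^{-X_u+pO_u}\alpha(\d u)$. The right side is a function
of $Y$, hence independent of $I$, and $\Q_\eps(I)=1$. By Lemma \ref{lem_basic}(ii),
\[
 \Q_\eps(\mathcal K^p)\le\int\Q_\eps(\e^{-X_u+pO_u})\,\alpha(\d u)\le C_p .
\]
So the variables $F_\lambda$, $\lambda\in(0,\infty]$, are uniformly integrable.

\smallskip\noindent\textit{The two ends.} Fix $L\ge1$ and put
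\[
 \Theta_L=\bigl((\e^{-X_u})_{u\le L},\ (\e^{-X_{t-u}})_{u\le L},\ I_*\bigr).
\]
By Lemmas \ref{lem_basic} and \ref{lem_tight}, the laws of $\Theta_L$ under
$\Q_{\eps_t}$ and under $\Q_0$ are tight in
\[
 C([0,L];(0,\infty))\times C([0,L];[0,\infty))\times[0,\infty).
\]
A law on this space is determined by the expectations of the products $F'F''$, where
\[
 F'=\exp\Bigl(-\sum_ia_i\e^{-X_{u_i}}\Bigr),\qquad
 F''=\exp\Bigl(-\sum_ia'_i\e^{-X_{t-u_i}}-a''I_*\Bigr).
\]
Here the sums are finite, $u_i\in[0,L]$, and the coefficients are non-negative.
Write $F''=\exp(-\int\e^{-X}\d\alpha'')$. Then
\[
 \Q_\eps(F'F'')=\Q_{\alpha,\vartheta_\eps}(F'')\;\Q_{\alpha+\alpha'',\vartheta_\eps}(F').
\]
Proposition \ref{prop_stability} applies directly to the second factor. For the
first factor, apply it to the reversed path $X_{t-u}-y_t$. The law of this path has
the form \eqref{Q}, with the sign of the drift changed and with $\alpha$ replaced by
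the reflection of $\e^{-y_t}\alpha$. That measure gives mass at least $1$ to
$[0,1]$, and $\e^{-y_t}\alpha''$ has bounded mass. Hence
$\Q_{\eps_t}(F'F'')-\Q_0(F'F'')\to0$. It follows that
\begin{equation}\label{ends}
 \Q_{\eps_t}(\Psi(\Theta_L))-\Q_0(\Psi(\Theta_L))\to0
 \qquad\text{for every bounded continuous }\Psi .
\end{equation}

\smallskip\noindent\textit{The middle.} Define $F^L_\lambda$ in the same way as
$F_\lambda$, but omit the interval $(L,t-L)$ both from the integral $I$ and from the
flow $\tilde\Xi$. For $\lambda\in(0,\infty]$, this is a fixed positive continuous
function of $\Theta_L$. By Lemma \ref{lem_flow}(i) and (iii),
\[
 \Bigl|\log\frac{F_\lambda}{F^L_\lambda}\Bigr|
 \le\frac{\int_L^{t-L}\e^{-X_u}\d u}{\int_0^1\e^{-X_u}\d u}
 +C\int_L^{t-L}\bigl[(\tilde\Xi_1\e^{-X_u})^\beta+\tilde\Xi_1\e^{-X_u}\bigr]\,\d u .
\]
The variables $\tilde\Xi_1$ and $1/\int_0^1\e^{-X_u}\d u$ are tight. By Lemma
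\ref{lem_middle}, the right side tends to zero in probability as $t\to\infty$ and
then $L\to\infty$, under both $\Q_{\eps_t}$ and $\Q_0$. With \eqref{ends}, this shows
that the laws of $\log F_\lambda$ under the two measures are tight and have the
same limit along any subsequence on which one of them converges. By uniform
integrability,
\[
 \Q_{\eps_t}(F_\lambda)-\Q_0(F_\lambda)\to0,\qquad \liminf_t\Q_0(F_\infty)>0 .
\]
This proves the first assertion.

By \eqref{Fbound}, $\Q_0(F_\lambda)\le C\lambda^a\Q_0(\mathcal KI^a\e^{aX_0})$.
H\"older's inequality and Lemma \ref{lem_tight}, used with an exponent in
$(a,\kappa(v))$, give the first part of \eqref{boundary}. For the second part, Lemma
\ref{lem_flow}(i) gives
\[
 1\le F_\infty/F_\lambda\le\Xi_1(\infty;Y)/\Xi_1(\lambda;Y).
\]
By Dini's theorem, the right side tends to $1$ as $\lambda\to\infty$, uniformly on
compact sets of paths. The laws of $(Y_u)_{u\le1}$ are tight, and uniform
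integrability completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm_limits}}

Fix $\lambda>0$ and put $\kappa=\kappa(v)$. If $\kappa<\kappa_*$, or if
$\kappa_c-v/\sigma^2>1$, then Lemma \ref{lem_tilted} with $\eps=0$ gives
$R^0_t(\lambda)\to\Phi_\kappa(\lambda)$.

The remaining case is $\kappa=\kappa_c-v/\sigma^2=\kappa_*$. Take any sequence
$\eps^{(j)}\downarrow0$ along which $\Phi_{\kappa_*-\eps^{(j)}/2}(\lambda)$
converges, and call the limit $\varphi$. By Lemma \ref{lem_tilted}(i), we can choose
$\eps_t\to0$ from this sequence so slowly that $R^{\eps_t}_t(\lambda)\to\varphi$. By
Proposition \ref{prop_untilt}, $R^0_t(\lambda)\to\varphi$. Hence $\varphi$ does not
depend on the sequence $(\eps^{(j)})$. In other words,
$\lim_{\kappa'\uparrow\kappa_*}\Phi_{\kappa'}(\lambda)$ exists, and it equals
$\lim_tR^0_t(\lambda)$ for every admissible $(z_t)$.

If $\kappa_c\le1$, this limit is $\Phi_{\kappa_c}(\lambda)$ by definition. If
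$\kappa_c>1$, then $v>0$, and we may let $y_t/t$ increase to $v$ so slowly that
$R^0_t(\lambda)\to\Phi_1(\lambda)$, by Lemma \ref{lem_tilted}(ii). So the limit is
$\Phi_1(\lambda)$.

Thus $R^0_t\to\Phi_{\kappa(v)}$ in all cases. By \eqref{boundary} and the continuity
theorem for Laplace transforms, the conditional laws converge weakly to a
probability measure $\nu_{\kappa(v)}$ on $(0,\infty)$ with modified Laplace
transform $\Phi_{\kappa(v)}$. Every $\kappa\in(0,\kappa_*]$ is of the form $\kappa(v)$.

It remains to show that these laws are distinct. Let $\kappa<\kappa_*$. As
$\lambda\downarrow0$, the ratio $\Xi_\infty(\lambda;Y^\kappa)/\lambda$ increases and
stays in $(0,1]$. So $\lambda^{-\kappa}\Phi_\kappa(\lambda)$ has a positive finite
limit. On the other hand, $\Phi_{\kappa_*}(\lambda)=O(\lambda^a)$ for every
$a<\kappa_*$, by \eqref{boundary}. Hence $\Phi_\kappa$ determines $\kappa$.\qed

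\section{Domains of attraction and the memory threshold}\label{sec_domains}

\subsection{Loss of mass and proof of Theorem \ref{thm_threshold}}

The next lemma shows that a conditional limit cannot exist when survival is too likely.

\begin{lemma}\label{lem_loss}
Suppose either that \eqref{E} holds with $\sigma^2>0$, or that $\int r^-<\infty$ and
$\int r^+=\infty$. Let $\mu^{(t)}$ be initial laws with
$\log\P_{\mu^{(t)}}(Z_t>0)=o(\Sigma(t))$. Then the conditional law from $\mu^{(t)}$
at time $t$ converges vaguely to zero on $(0,\infty)$.
\end{lemma}

\begin{proof}
Put $h(u)=(\log2)\Cov(G_u,G_t)/\Sigma(t)$. Then $h(0)=0$, $h(t)=\log2$, and
$h'=(\log2)(\varrho*\mathbf 1_{[0,t]})/\Sigma(t)$. We have
\[
 \eta_t:=\int_0^t(h')^-\,\d u\to0 .
\]
In the first case this holds because
$\int_0^t|\varrho*\mathbf 1_{[0,t]}-\sigma^2|\le\omega(t)=o(t)$. In the second case,
$\varrho*\mathbf 1_{[0,t]}\ge-\|r^-\|_1$ and $\Sigma(t)/t\to\infty$.

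Let $x_u=Y_u+\log\Xi_u(2;Y)$ and $\tilde x_u=Y_u+h(u)+\log\Xi_u(1;Y+h)$. The
difference $x-\tilde x$ starts at $\log2$. Its derivative is
$-h'-\phi(\e^x)+\phi(\e^{\tilde x})$, which is at most $-h'$ whenever the difference
is positive. If the difference stays positive on $[0,t)$, then
$x_t-\tilde x_t\le\log2-h(t)=0$. Otherwise we start from its last zero. In either
case $x_t-\tilde x_t\le\eta_t$.

Write $H=H_{\mu^{(t)}}$ and $A(\lambda)=\E[H(\e^{Y_t}\Xi_t(\lambda))]$. By concavity,
$H(\e^{\tilde x_t})\ge\e^{-\eta_t}H(\e^{x_t})$. The Cameron--Martin formula gives,
for every $\eta>0$,
\begin{align*}
 A(1)&=\E\Bigl[H(\e^{\tilde x_t})\exp\Bigl\{-\frac{G_t\log2}{\Sigma(t)}
 -\frac{(\log2)^2}{2\Sigma(t)}\Bigr\}\Bigr]\\
 &\ge2^{-\eta}\e^{-o(1)}\bigl(A(2)-\P(G_t>\eta\Sigma(t))\bigr).
\end{align*}
The last probability is at most $\e^{-\eta^2\Sigma(t)/2}=o(A(\infty))$. Since $\eta$
is arbitrary, $(A(2)-A(1))/A(\infty)\to0$. This ratio is the integral of
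$\e^{-x}-\e^{-2x}$ against the conditional law, and the integrand is positive on
$(0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_threshold}]
If $r$ is integrable and eventually monotone, then \eqref{E} holds. For
$\sigma^2>0$, apply Theorem \ref{thm_limits}. For $\sigma^2=0$, apply Lemma
\ref{lem_tilted}(ii) with $v=0$. Monotone convergence in \eqref{Phi} gives
$\Phi_1(0+)=0$ and $\Phi_1(\infty)=1$, so the limit is a law on $(0,\infty)$.

Suppose that $r$ is not integrable. It has a constant sign near infinity. That sign
is positive, since otherwise $\Sigma(t)/t\to-\infty$. Thus $\int r^-<\infty$,
$\int r^+=\infty$ and $\Sigma(t)/t\to\infty$. Let $M=\max_{[0,t]}|Y|$. By
stationarity of the increments, $\E M\le Ct$ for $t\ge1$. The solution of
\eqref{flow} started at $\e^{-M}$ satisfies $\e^{Y_u}\Xi_u\le1$. Therefore
\[
 \e^{Y_t}\Xi_t(\infty)\ge\e^{-2M-\phi(1)t}.
\]
By Markov's inequality and the concavity of $H_\mu$,
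\[
 \P_\mu(Z_t>0)\ge\tfrac12H_\mu(\e^{-Ct})\ge\tfrac12\e^{-Ct}H_\mu(1).
\]
So $\log\P_\mu(Z_t>0)=o(\Sigma(t))$, and Lemma \ref{lem_loss} applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm_domains}}

Assume \eqref{E} and $\sigma^2>0$. For $v\ge0$ define
\[
 J(v)=\max_{0\le\kappa\le\kappa_*}\{\gamma(\kappa)-\kappa v\}.
\]
The maximum is attained only at $\kappa(v)$, and $J(v)=0$ for $v\ge-\m$. Let
$\nu_0$ be the zero measure.

\begin{lemma}\label{lem_rate}
If $t^{-1}\log z_t\to v\in[0,\infty)$, then $-t^{-1}\log A_t(z_t,\infty)\to J(v)$.
If $t^{-1}\log^+z_t\to v\in[0,\infty]$, then the conditional law from $z_t$ converges
vaguely on $(0,\infty)$ to $\nu_{\kappa(v)}$.
\end{lemma}

\begin{proof}
For $\theta\in[0,1]$ we have $W_\infty\le C(z\e^{Y_t+O_0})^\theta$. Tilting by
$\e^{\theta Y_t}$ shifts the mean by a uniformly Lipschitz function, so
\[
 A_t(z,\infty)\le Cz^\theta\E[\e^{\theta Y_t}]=z^\theta\e^{-\gamma(\theta)t+o(t)} .
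\]
Taking $\theta=\kappa(v)$ gives the upper bound on $A_t$. Put
$v_*=\sigma^2(\kappa_c-\kappa_*)$. For $v_*<v<-\m$, the matching lower bound is Lemma
\ref{lem_tilted}(i). It extends to $v\ge-\m$ by monotonicity in $z$. For $v\le v_*$,
use the concavity bound $A_t(z,\infty)\ge(z/z')A_t(z',\infty)$ with $z'=\e^{v't}$,
and let $v'\downarrow v_*$. This suffices because $J(v)=J(v_*)+v_*-v$ on $[0,v_*]$.

The second assertion is Theorem \ref{thm_limits} if $v<-\m$. Otherwise
$\log A_t(z_t,\infty)=o(t)$, and it follows from Lemma \ref{lem_loss}.
\end{proof}

Fix $\mu$ and put $U=\log^+Z_0$. Let $T_n\to\infty$ be arbitrary. By Helly's theorem,
we may pass to a subsequence along which
\begin{equation}\label{tail}
 -T_n^{-1}\log\P_\mu(U\ge xT_n)\to\cI(x)
\end{equation}
at all continuity points of a nondecreasing, left-continuous function
$\cI:[0,\infty)\to[0,\infty]$ with $\cI(0)=0$. For $s>0$ put
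\[
 j(x,s)=sJ(x/s),\qquad \Lambda(s)=\min_{x\ge0}\{\cI(x)+j(x,s)\}.
\]
Let $\mathcal M_s$ be the set of minimizers in $[0,-\m s]$. It is compact and
non-empty, since $\cI$ is lower semicontinuous and $j(x,s)=0$ for $x\ge-\m s$.

\begin{lemma}\label{lem_hopf}
For every $s>0$, we have $-T_n^{-1}\log\P_\mu(Z_{sT_n}>0)\to\Lambda(s)$. If
$\kappa(x/s)$ takes a single value $\kappa_s$ for $x\in\mathcal M_s$, then
$\mu_{sT_n}\to\nu_{\kappa_s}$ vaguely on $(0,\infty)$.
\end{lemma}

\begin{proof}
For $x>0$, monotonicity in the initial state gives
\[
 \P_\mu(Z_{sT_n}>0)\ge\P_\mu(U\ge xT_n)\,A_{sT_n}(\e^{xT_n},\infty).
\]
We also have $\P_\mu(Z_{sT_n}>0)\ge\mu([z_0,\infty))A_{sT_n}(z_0,\infty)$ for a fixed
$z_0$ with $\mu([z_0,\infty))>0$, which corresponds to $x=0$. By Lemma
\ref{lem_rate} and the left continuity of $\cI$, the survival probability is at
least $\exp\{-\Lambda(s)T_n+o(T_n)\}$.

Put $U_n=\min(U/T_n,-\m s)$. For $0\le x_1\le x_2\le-\m s$, the same monotonicity
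and Lemma \ref{lem_rate} give
\[
 \P_\mu(x_1\le U_n\le x_2,\ Z_{sT_n}>0)\le\exp\{-(\cI(x_1)+j(x_2,s))T_n+o(T_n)\},
\]
with the usual meaning if $\cI(x_1)=\infty$. Cover a compact subset of $[0,-\m s]$
by finitely many short intervals, and use the left continuity of $\cI$ and the
continuity of $j$. This proves the first assertion. It also shows that, given
$Z_{sT_n}>0$, the distance from $U_n$ to $\mathcal M_s$ tends to zero in probability.

Finally, $\mu_{sT_n}$ is the mixture of the conditional laws from $z$ with respect
to $\P_\mu(Z_0\in\d z\mid Z_{sT_n}>0)$. By the second part of Lemma \ref{lem_rate},
these laws converge to $\nu_{\kappa_s}$ along every sequence of initial states for
which $U_n$ approaches $\mathcal M_s$. This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_domains}]
\textit{Sufficiency.} Suppose that the tail condition in (ii) holds. Then
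$\cI(x)=\kappa x$. We have $\kappa x+J(x)\ge\gamma(\kappa)$, with equality exactly
when $\kappa(x)=\kappa$. So $\kappa_1=\kappa$.

Suppose instead that the moment condition in (iii) holds. Then
$\cI(x)\ge\kappa_*x$ by Markov's inequality, and
\[
 \cI(x)+J(x)\ge\kappa_*x+J(x)\ge\gamma(\kappa_*)=\cI(0)+J(0).
\]
Equality forces $\kappa(x)=\kappa_*$, so $\kappa_1=\kappa_*$.

In both cases Lemma \ref{lem_hopf} gives $\mu_{T_n}\Longrightarrow\nu_{\kappa_1}$.
Every sequence of times has such a subsequence, so
$\mu_t\Longrightarrow\nu_{\kappa_1}$.

\smallskip\noindent\textit{Necessity.} Suppose that $\mu_t\Longrightarrow\nu$, where
$\nu$ is a probability measure on $(0,\infty)$. We have
$j(x,s)=\max_\kappa\{\gamma(\kappa)s-\kappa x\}$, with a unique maximizer. Hence $j$
is differentiable in $s$, and
\[
 \partial_sj(x,s)=\gamma(\kappa(x/s))\in[0,\gamma(\kappa_*)].
\]
Thus $\Lambda$ is Lipschitz, and $0\le\Lambda(s)\le\gamma(\kappa_*)s$.

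Let $s$ be a point at which $\Lambda$ is differentiable, and let $x\in\mathcal M_s$.
The function $\cI(x)+j(x,\cdot)$ touches $\Lambda$ from above at $s$, so
\[
 \Lambda'(s)=\gamma(\kappa(x/s)).
\]
Since $\gamma$ is strictly increasing on $[0,\kappa_*]$, the value
$\kappa(x/s)=\kappa_s$ is the same for all $x\in\mathcal M_s$. Lemma \ref{lem_hopf}
gives $\nu=\nu_{\kappa_s}$. The measures $\nu_\kappa$ are distinct and $\nu\ne0$.
Therefore $\kappa_s$ equals a constant $\kappa\in(0,\kappa_*]$ that is determined by
$\nu$ alone. This proves (i).

It also shows that $\Lambda'=\gamma(\kappa)$ almost everywhere, so
$\Lambda(s)=\gamma(\kappa)s$. Taking $s=1$ in Lemma \ref{lem_hopf} gives the survival
rate stated in the theorem, because $(T_n)$ was arbitrary.

For all $x,s>0$ we now have $\cI(x)\ge\gamma(\kappa)s-j(x,s)$. If $\kappa<\kappa_c$,
choose $s=x/(\sigma^2(\kappa_c-\kappa))$, for which the right side equals $\kappa x$.
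If $\kappa=\kappa_c$, the right side equals $\kappa_cx-x^2/(2\sigma^2s)$ for large
$s$, and we let $s\to\infty$. In either case
\[
 \cI(x)\ge\kappa x,\qquad x\ge0 .
\]
Since $(T_n)$ was arbitrary, \eqref{tail} gives
\[
 \liminf_{x\to\infty}\frac{-\log\mu([x,\infty))}{\log x}\ge\kappa .
\]
For $\kappa=\kappa_*$, this implies the moment condition in (iii).

Finally, let $\kappa<\kappa_*$. For almost every $s$, a point $x\in\mathcal M_s$
satisfies $\kappa(x/s)=\kappa$, that is, $x=\sigma^2(\kappa_c-\kappa)s$. At this point
\[
 \cI(x)=\Lambda(s)-j(x,s)=\kappa x .
\]
So $\cI(x)=\kappa x$ for almost every $x$, and hence for every $x$ by monotonicity.
Taking $x=1$ in \eqref{tail} proves the tail condition in (ii).
\end{proof}

\end{document}
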